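\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{innerrestate}{Theorem}
\newenvironment{restate}[1]
  {\renewcommand\theinnerrestate{#1}\innerrestate}{\endinnerrestate}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\FOP}{\ensuremath{\mathrm{FOC}^{+}}}
\newcommand{\FOC}{\ensuremath{\mathrm{FOC}(\mathbf{P})}}
\newcommand{\FOX}{\ensuremath{\mathrm{FO}(\{{>}\,0\})}}
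\newcommand{\AW}{\ensuremath{\mathrm{AW}[*]}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Approximability of First-Order Counting Queries\\
on Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dreier and Rossmanith gave an approximation scheme for first-order queries that
compare counts with constants. They also showed that comparing or multiplying
counts makes approximation hard on trees of bounded depth.

We classify all hereditary graph classes, with arbitrary vertex labels, by how
well these more general queries can be approximated in fpt time. The deciding
invariant is the \emph{rank} of the class: the largest $d$ such that it
transduces all forests with $d$ levels. Assuming
$\AW\not\subseteq\mathrm{FPT}$, exact evaluation is tractable if and only if
the rank is at most one, and an approximation scheme exists if and only if it is
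at most two. These are the first two steps of an infinite hierarchy. The ratio
$n^{1/\log^{(j)}n}$, where $\log^{(j)}$ is the $j$-fold logarithm, is achievable
if and only if the rank is at most $j+1$. On nowhere dense classes we achieve
$n^{1/\log^*n}$, and with randomization we achieve $n^\eps$ on every hereditary
class on which first-order logic itself is tractable.
\end{abstract}

\section{Introduction}

Many database queries count something and then compare the result with another
count. First-order logic, the usual model for the core of SQL, cannot do this.
It is therefore a basic question on which databases queries remain easy to
evaluate once counting is added.

The question is usually phrased in terms of \emph{model-checking}: deciding
whether a sentence $\phi$ holds in a graph $G$ with $n$ vertices. One asks for a
\emph{fixed-parameter tractable} (fpt) algorithm, one with running time
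$f(|\phi|)n^c$. Without counting, the answer is known. Such algorithms were
found for classes of bounded degree~\cite{Seese}, bounded expansion~\cite{DKT},
nowhere dense classes~\cite{GKS} and monadically stable
classes~\cite{DMS,Stable}. Recently Dreier, M\"ahlmann and Toru\'nczyk proved
that, among hereditary classes, the tractable ones are exactly the
\emph{monadically dependent} ones~\cite{DMT24,DMT26}.

For counting, the standard logic is \FOC{} of Kuske and Schweikardt~\cite{KS}.
It has terms $\#\by\,\phi$ for the number of tuples satisfying $\phi$, together
with arithmetic and numerical predicates. For instance,
\begin{equation}\label{eq:ex1}
\#z\,\bigl(E(x,z)\land E(y,z)\bigr) > \tfrac12\cdot\#z\,\bigl(E(x,z)\lor E(y,z)\bigr)
\end{equation}
says that $x$ and $y$ share most of their neighbors, and
\begin{equation}\label{eq:ex2}
\#y\,E(x,y)\cdot\#y\,(y=y) > \#yz\,E(y,z)
\end{equation}
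says that the degree of $x$ is above average. Model-checking for \FOC{} is fpt
on bounded degree~\cite{KS} and \AW-hard on trees of bounded depth~\cite{GS}.
Later work has mostly restricted the logic. Examples are comparisons with one
free variable~\cite{GS}, guarded forms of aggregation~\cite{Tor,BLS}, grouped
counting of first-order queries~\cite{BS}, and optimization of a single counting
term~\cite{DR,DMR}.

Dreier and Rossmanith~\cite{DR} proposed to relax the answer as well. A
\emph{$\lambda$-approximation} never answers incorrectly, but it may decline to
answer if changing the constants in $\phi$ by a factor of $\lambda$ can change
the truth value. They considered the fragment \FOX, in which a count of single
vertices is compared with a constant, and obtained a $(1+\eps)$-approximation on
every class with bounded expansion. They also showed that comparing two counts,
multiplying them, or counting pairs rules out even the ratio $2^{\sqrt{\log n}}$
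on trees of depth nine.

This leaves open which classes admit exact evaluation of general counting
queries, which admit an approximation scheme, and what ratio can be achieved on
the others. We address all three questions, for sparse and dense classes alike.

\paragraph{Results.}
We write \FOP{} for first-order logic with arbitrarily nested counting of
tuples, addition, multiplication and comparison. It contains \FOX{} as well as
(\ref{eq:ex1}) and (\ref{eq:ex2}). As in~\cite{DR}, inputs are labeled graphs.
We allow all labelings of the graphs in a class.

The \emph{rank} of a class is the largest $d$ such that one first-order formula
defines all forests with $d$ levels in labeled graphs from the class, or
$\infty$ if there is no largest~$d$. Up to indexing, this notion was proposed by
Gajarsk\'y, Pilipczuk, Soko\l owski, Stamoulis and Toru\'nczyk~\cite{Rank} in
their work on elementary running times. Classes of bounded degree have rank at
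most one. Star forests and disjoint unions of cliques have rank two. Forests
with $d$ levels have rank $d$, and planar graphs have infinite rank. Our main
result is the following classification.

\begin{theorem}\label{thm:main}
Let $\Cl$ be a hereditary graph class and assume
$\AW\not\subseteq\mathrm{FPT}$. On labeled graphs from $\Cl$ the following
holds.
\begin{enumerate}
\item Exact model-checking for \FOP{} is fpt if and only if $\Cl$ has rank at
most one. The same is true for \FOX, and for \FOC{} if $\mathbf P$ is a finite
set of polynomial-time predicates containing $>$.
\item \FOP{} has an fpt approximation scheme if and only if $\Cl$ has rank at
most two.
\item For every $j\ge0$, \FOP{} has an fpt $n^{1/\log^{(j)}n}$-approximation if
and only if $\Cl$ has rank at most $j+1$.
\item \FOP{} has a randomized fpt $n^\eps$-approximation for every $\eps>0$ if
and only if $\Cl$ is monadically dependent. Here the assumption is made for
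randomized algorithms.
\end{enumerate}
\end{theorem}

The thresholds can be located more precisely. With ratio $n^{1/m}$ one can tell
apart about $m$ orders of magnitude between $1$ and $n$. The cost of doing so is
a tower of exponentials in $m$, and the rank determines its height. Every
hereditary class of finite rank is monadically stable, so the next theorem
applies to it.

\begin{theorem}\label{thm:alg}
Let $\Cl$ be hereditary and monadically stable. Given an \FOP{} sentence $\phi$,
a labeled graph from $\Cl$ and an integer $2\le m\le n$, one can
deterministically compute an $n^{1/m}$-approximate answer in time
$\exp^{(h-2)}(m^c)\cdot n^{O(1)}$. The numbers $h\ge2$ and $c$ depend only on
$\Cl$ and $|\phi|$, and the exponent of $n$ is an absolute constant. If $\Cl$
has finite rank $d$, one can take $h=\max(d,2)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $\Cl$ be a hereditary class of rank at least $d\ge2$, let $\delta>0$ and
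$m=(\log^{(d-2)}n)^\delta$. Unless $\AW\subseteq\mathrm{FPT}$, there is no fpt
$n^{1/m}$-approximation for \FOP{} on labeled graphs from $\Cl$. This holds even
if all comparisons have the form $\#z\,\psi_1>\#z\,\psi_2$.
\end{theorem}

For finite rank $d\ge2$ the two bounds meet. Every polynomial-time computable
$m=(\log^{(d-2)}n)^{o(1)}$ is tractable, and every fixed positive exponent is
hard. So the best ratio is $1+n^{-o(1)}$ for rank two and
$2^{(\log n)^{1-o(1)}}$ for rank three. The bounds also meet for the usual
sparse classes of infinite rank.

\begin{corollary}\label{cor:sparse}
On every monadically stable class, and hence on every nowhere dense class,
\FOP{} has a deterministic fpt $n^{1/\log^*n}$-approximation. Unless
$\AW\subseteq\mathrm{FPT}$, one cannot replace $\log^*$ by any $\log^{(j)}$,
even on labeled forests.
\end{corollary}

One gap remains. For monadically dependent classes that are not monadically
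stable, we do not determine the ratios between $n^\eps$ and the
iterated-logarithm scale.

\paragraph{Techniques.}
We summarize a graph by a \emph{sketch}, a small weighted tree on which all
sentences of a given length can be evaluated approximately. Sketches are a
weighted version of the trees of types used in~\cite{Twin,DMT26}. We compare
them by the counting game of Immerman and Lander~\cite{IL}, relaxed by a
multiplicative error. As in~\cite{DR}, the obstacle is subtraction. The number
of witnesses far from a tuple is the total number minus the number of nearby
ones, and approximate values cannot be subtracted. We avoid this by using
locality only to decide which vertices are interchangeable. The resulting sets
of vertices are then counted directly.

The recursion follows a decomposition by flips and neighborhood covers, as
in~\cite{GKS,DMS}. After the first two levels, each level costs one exponential,
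so the decomposition must have the smallest possible depth. We prove that this
depth equals the rank. This is a dense, algorithmic counterpart of the batched
splitter game of~\cite{Rank}. Our proof adapts the strategy of Gajarsk\'y et
al.~\cite{Flipper} for the flipper game and uses the metric conversion of Bonnet
et al.~\cite{Sep} to merge many of its moves into one. If the construction
fails, it exposes a forest with one more level. The lower bounds store numbers
in this forest, using nested sets as in~\cite{FG} and geometrically spaced
counts as in~\cite{DR}.

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:approx} proves
Theorem~\ref{thm:alg}, and Section~\ref{sec:ends} gives the exact and the
randomized algorithm. Section~\ref{sec:hard} contains the lower bounds and
completes the proof of Theorem~\ref{thm:main}.

\section{Definitions and Notation}\label{sec:defs}

We write $[N]=\{1,\dots,N\}$. Logarithms are binary. Let
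$\log^{(0)}x=\exp^{(0)}(x)=x$, $\log^{(j+1)}x=\max(1,\log\log^{(j)}x)$ and
$\exp^{(j+1)}(x)=2^{\exp^{(j)}(x)}$. For $x\ge2$ and integers $c\ge1$, induction
on $j$ gives
\begin{equation}\label{eq:tower}
\exp^{(j)}(x)^c\le\exp^{(j)}(x^c).
\end{equation}

\paragraph*{Graphs.}
Graphs are finite and simple. The input graph has $n\ge2$ vertices. The set of
vertices at distance at most $r$ from $v$ in $G$ is $N^G_r(v)$. A class is
\emph{hereditary} if it is closed under induced subgraphs. A \emph{labeled graph
from $\Cl$} is a graph in $\Cl$ with arbitrary unary predicates. We also speak
of \emph{colored} graphs, where each vertex has exactly one color. A labeled
graph is colored by giving each vertex the set of its labels.

Let $\Pc$ be a partition of $V(G)$. A \emph{$\Pc$-flip} of $G$ arises by
choosing some pairs of parts, possibly pairing a part with itself, and
complementing the adjacency between the parts of each chosen pair. It is a
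\emph{$k$-flip} if $|\Pc|\le k$. A flip is always given together with its
partition and the chosen pairs.

\paragraph*{Logic.}
We refer to~\cite{KS} for \FOC. The logic \FOX{} extends first-order logic by
formulas $\#y\,\phi>N$ with an integer $N$.

\begin{definition}
The \emph{terms} of \FOP{} are the numbers $N\in\N$, the expressions
$\#\by\,\phi$ for formulas $\phi$, and sums and products of terms. Its
\emph{formulas} are built by $\neg$, $\lor$ and $\exists$ from first-order atoms
and \emph{comparisons} $s>\alpha\cdot t$, where $s,t$ are terms and $\alpha>0$
is a real \emph{coefficient}. We omit $\alpha$ if it equals one.
\end{definition}

Every number contributes one to the length $|\phi|$. Coefficients in the input
are rational, and arithmetic involving the numbers in $\phi$ has unit cost. In
the \emph{quantifier rank}, $\#\by$ counts as $|\by|$ quantifiers. The
\emph{degree} of a term is given by $\deg N=0$, $\deg\#\by\,\phi=|\by|$,
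$\deg(s+t)=\max(\deg s,\deg t)$ and $\deg(s\cdot t)=\deg s+\deg t$.

\paragraph*{Rank.}
A class $\Cl$ \emph{transduces} a class $\mathcal D$ if there is a first-order
formula $\theta(x,y)$ such that every graph in $\mathcal D$ is an induced
subgraph of the graph that $\theta$ defines on some labeled graph from $\Cl$.
The class $\Cl$ is \emph{monadically dependent} if it does not transduce all
graphs. It is \emph{monadically stable} if it does not transduce all
half-graphs, which are the graphs with vertices $u_1,\dots,u_N,v_1,\dots,v_N$
and edges $u_iv_j$ for $i\le j$. Nowhere dense classes are monadically
stable~\cite{AA}. Closing a class under induced subgraphs, or taking all
$k$-flips of its graphs for a fixed $k$, preserves monadic stability.

\begin{definition}
A rooted forest has \emph{$d$ levels} if each root-to-leaf path has at most $d$
vertices. The \emph{rank} of $\Cl$ is the supremum of all $d$ such that $\Cl$
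transduces the underlying graphs of all forests with $d$ levels.
\end{definition}

\paragraph*{Model-Checking.}
We make no computability assumptions on graph classes, and accordingly use fpt
in the non-uniform sense. An algorithm may depend on $\Cl$, $|\phi|$ and $\eps$,
but the exponent of $n$ may not depend on $|\phi|$ or $\eps$. The assumption
$\AW\not\subseteq\mathrm{FPT}$ says that first-order model-checking on all
graphs is not fpt in this sense. We use the following known results.

\begin{proposition}\label{prop:dep}
Let $\Cl$ be a hereditary graph class.
\begin{enumerate}
\item If $\Cl$ is monadically dependent, first-order model-checking on labeled
graphs from $\Cl$ is fpt~\cite{DMT26}. Otherwise it is \AW-hard on
$\Cl$~\cite{DMT24}.
\item If $\Cl$ is monadically dependent but not monadically stable, then for
every $N$ some graph in $\Cl$ has distinct vertices
$u_1,\dots,u_N,v_1,\dots,v_N$ such that $u_iv_j$ is an edge if and only if
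$i\le j$~\cite{NOPRS}.
\end{enumerate}
\end{proposition}

\paragraph*{Approximation.}
The next definition is that of~\cite{DR}, except that we perturb the
coefficients instead of integer constants.

\begin{definition}
Let $\lambda\ge1$. A formula is \emph{$\lambda$-similar} to $\phi$ if it arises
by multiplying each coefficient of $\phi$ with some factor in
$[1/\lambda,\lambda]$. A sentence $\phi$ is \emph{$\lambda$-stable} on $G$ if
all sentences $\lambda$-similar to it have the same truth value in $G$. A
\emph{$\lambda$-approximate answer} is either the truth value of $\phi$ in $G$
or, provided that $\phi$ is not $\lambda$-stable on $G$, the symbol $\bot$.
\end{definition}

A \emph{$\lambda(n)$-approximation} computes such an answer for
$\lambda=\lambda(n)$. A randomized one does so with probability at least $2/3$.
An \emph{fpt approximation scheme} is a $(1+\eps)$-approximation with running
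time $f(|\phi|,\eps)n^c$ for every $\eps>0$.

We often move all coefficients in the direction that favors truth. For $\mu>0$
define $\phi^\mu$ and $t^\mu$ by
\[
(\neg\phi)^\mu=\neg\bigl(\phi^{1/\mu}\bigr),\qquad
(s>\alpha\cdot t)^\mu=\bigl(s^\mu>(\alpha/\mu)\cdot t^{1/\mu}\bigr).
\]
The operation leaves atoms and numbers unchanged and commutes with $\lor$,
$\exists$, $\#$, sums and products. Then $(\phi^\mu)^\nu=\phi^{\mu\nu}$, and
$\phi^\mu$ is $\lambda$-similar to $\phi$ for $1/\lambda\le\mu\le\lambda$.

\section{Approximate Model-Checking}\label{sec:approx}

In this section we prove Theorem~\ref{thm:alg}. We first identify configurations
that force large rank (Section~\ref{sec:enc}) and show that graphs without them
have shallow decompositions (Section~\ref{sec:dec}). We then introduce sketches
(Section~\ref{sec:sketch}) and compute them along such a decomposition
(Section~\ref{sec:compute}).

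\subsection{Encoding Forests}\label{sec:enc}

The definition of rank allows a forest to be hidden in a huge graph that is hard
to find. The reductions in Section~\ref{sec:hard} need more, so we work with an
effective notion from the start.

\begin{definition}\label{def:enc}
A class $\Cl$ \emph{encodes $d$ levels} if there are first-order formulas
$\theta_1,\dots,\theta_{d-1}$ and a polynomial-time algorithm as follows. Given
a finite nonempty set $L\subseteq\N^d$, it computes a labeled graph from $\Cl$
with $O(|L|)$ vertices and distinct vertices $x_\ell$ for $\ell\in L$, such that
$\theta_j(x_\ell,x_{\ell'})$ holds if and only if $\ell$ and $\ell'$ agree in
the first $j$ coordinates.
\end{definition}

Such a class has rank at least $d$. Indeed, take a forest with $d$ levels and
number the roots, and the children of every node, starting from $2$. Represent a
node by the numbers on its path from the root, padded with ones, and label it
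with its level. Then $\theta_j$ defines the edges between levels $j$ and $j+1$.

\begin{lemma}\label{lem:half}
A hereditary class that is monadically dependent but not monadically stable
encodes $d$ levels for every $d$. In particular, hereditary classes of finite
rank are monadically stable.
\end{lemma}
\begin{proof}
By Ramsey's theorem we may assume in Proposition~\ref{prop:dep} that each of the
two sides is a clique or an independent set. One of the four variants occurs for
arbitrarily large $N$, and hence belongs to the class for all $N$. Take $N=|L|$
and label the sides. The order of the $u_i$ is definable by inclusion of their
neighborhoods among the $v_i$. Assign the elements of $L$ to the $u_i$ in
lexicographic order. The elements with a common prefix of length $j$ form an
interval. After labeling the first element of each interval, $\theta_j$ is
definable. The last claim follows because a class of finite rank does not
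transduce all graphs.
\end{proof}

In stable classes, forests arise from nested families of distant balls.

\begin{definition}
Fix parameters $(k,\rho,N)$. A graph is \emph{$1$-packed} if it has at least $N$
vertices. A graph $G$ is \emph{$(d+1)$-packed} if there are a $k$-flip $H$ of
$G$, vertices $v_1,\dots,v_N$ of pairwise distance greater than $2\rho+1$ in
$H$, and sets $X_i\subseteq N^H_\rho(v_i)$ such that every $G[X_i]$ is
$d$-packed.
\end{definition}

\begin{lemma}\label{lem:packenc}
Let $\Cl$ be hereditary and let $d\ge2$, $k$, $\rho$ be fixed. If for every $N$
some graph in $\Cl$ is $d$-packed with parameters $(k,\rho,N)$, then $\Cl$
encodes $d$ levels.
\end{lemma}
\begin{proof}
Let $G$ be $d$-packed. Unfolding the definition gives sets $X_p$ for all
sequences $p$ over $[N]$ of length less than $d$, with $X_p=V(G)$ for the empty
sequence. For $|p|\le d-2$ we get a $k$-flip $H_p$ of $G[X_p]$ with centers
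$v_{pi}$, and for $|p|=d-1$ we get distinct vertices $x_{pi}\in X_p$, where
$i\in[N]$. Let $D_{pi}$ be the ball of radius $\rho$ around $v_{pi}$ in $H_p$.
Then $X_{pi}\subseteq D_{pi}\subseteq X_p$. Balls with different indices of
equal length are disjoint, and $H_p$ has no edges between $D_{pi}$ and $D_{pi'}$
for $i\ne i'$.

\emph{Small witnesses.}
Write $\ell|j$ for the prefix of length $j$ of $\ell\in[N]^d$. We define tuples
$\bw_{\ell,j}$ with entries in $X_{\ell|j-1}$, starting with
$\bw_{\ell,d}=x_\ell$. For $j=d-1,\dots,1$, connect every entry of
$\bw_{\ell,j+1}$ to $v_{\ell|j}$ by a path of length at most $\rho$ in
$H_{\ell|j-1}$. Pad each path to $\rho+1$ entries by repeating its end, and let
$\bw_{\ell,j}$ be the concatenation of these paths. Its entries lie in
$D_{\ell|j}$. The tuple $\bw_\ell=\bw_{\ell,1}$ has constant length and contains
every $\bw_{\ell,j}$ at fixed positions.

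For $L\subseteq[N]^d$ let $V_j$ be the set of entries of the tuples
$\bw_{\ell,j}$ with $\ell\in L$, so $V_1\supseteq\dots\supseteq V_d$. Let $G_L$
be $G[V_1]$ with the sets $V_j$ as labels. We also use \emph{flip labels}: for
each $1\le j<d$, a vertex in $X_p$ with $|p|=j-1$ records the number of its part
in $H_p$ and the list of flipped pairs of parts. This takes boundedly many
labels. With them, one quantifier-free formula $E_j(x,y)$ expresses adjacency in
$H_p$ whenever $x$ and $y$ lie in the same set $X_p$ with $|p|=j-1$.

Let $\theta_0$ be true. For $1\le j<d$, let $\theta_j(x,y)$ say that $x$ and $y$
are joined inside $V_j$ by a walk of at most $2\rho$ steps, each satisfying
$\theta_{j-1}\land E_j$. We claim that on $V_j$ this means that $x$ and $y$ lie
in the same ball $D_p$ with $|p|=j$. By induction, the permitted steps are
exactly the edges of the graphs $H_p[V_j\cap X_p]$ with $|p|=j-1$. Such an edge
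does not join different balls. Conversely, each vertex of $V_j$ reaches the
center of its ball in at most $\rho$ such steps. This proves the claim. Hence
$G_L$ is as required in Definition~\ref{def:enc}, and its underlying graph is in
$\Cl$.

\emph{Computing the witnesses.}
The graph $G_L$ is determined by the atomic types of the tuples
$\bw_\ell\bw_{\ell'}$ for $\ell,\ell'\in L$, that is, by their equalities,
adjacencies and flip labels. The product Ramsey theorem~\cite{GRS} states that,
for $N$ large in terms of $N'$, $d$ and the number of colors, every coloring of
$\binom{[N]}2^d$ is constant on $\binom{A_1}2\times\dots\times\binom{A_d}2$ for
some sets $A_i$ of size $N'+1$. Color $(\{a_i<b_i\})_{i\le d}$ by the list of
atomic types of $\bw_\ell\bw_{\ell'}$ over all choices
$(\ell_i,\ell'_i)\in\{(a_i,b_i),(b_i,a_i),(a_i,a_i)\}$. Apply the theorem and
discard the largest element of each $A_i$. For
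$\ell,\ell'\in A_1\times\dots\times A_d$, the atomic type of
$\bw_\ell\bw_{\ell'}$ now depends only on the signs of the differences
$\ell_i-\ell'_i$.

There are finitely many tables that map sign vectors to atomic types, so one
table occurs for arbitrarily large $N'$. We build it into the algorithm. Given
$L$, the algorithm creates a tuple for each $\ell\in L$, identifies and connects
entries as the table prescribes, and adds the labels. Since $L$ embeds into a
large enough product $A_1\times\dots\times A_d$ with all signs preserved, the
result is one of the graphs constructed above.
\end{proof}

\subsection{Flip Decompositions}\label{sec:dec}

\begin{definition}\label{def:dec}
An \emph{$(r,K)$-decomposition} of a graph $G$ is defined recursively. If $G$
has at most $K$ vertices, it may be a single leaf, which has depth $0$. A
decomposition that is not a leaf consists of a $K$-flip $H$ of $G$, a family
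$\Xc$ of nonempty vertex sets called \emph{clusters}, and an
$(r,K)$-decomposition of $G[X]$ for every $X\in\Xc$. We require that for every
vertex $v$ and every $s\in[r]$ some cluster $X$ satisfies
\[
N^H_s(v)\subseteq X\subseteq N^H_{4s}(v).
\]
The depth is one more than the largest depth for a cluster. The \emph{size} is
the number of nodes in the resulting tree.
\end{definition}

We construct decompositions with three known tools. Constants in the
$O$-notation may depend on everything that is fixed.

\begin{proposition}\label{prop:stable}
Let $\Cl$ be hereditary and monadically stable, $r\ge1$ and $\eps>0$.
\begin{enumerate}
\item \textup{(Neighborhood covers~\cite{Stable}.)} For $G\in\Cl$ one can
compute in time $O(n^{4+\eps})$ a family of vertex sets such that every ball of
radius $r$ is contained in a member, any two vertices of a member have distance
at most $4r$ in $G$, and every vertex is in $O(n^\eps)$ members.
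\item \textup{(Flipper game~\cite{Flipper}.)} In each round of the game,
Localizer restricts the current graph to a ball of radius $r$, and Flipper
complements the adjacency between two vertex sets. On graphs from $\Cl$, Flipper
can force a single vertex within a bounded number of rounds, computing each move
in time $O(n^2)$.
\item \textup{(Predictable flips~\cite[Theorem~9.1]{Flipper}.)} There are
$k\in\N$, a function $g$ and an $O(n^2)$-time algorithm that assigns a $k$-flip
$G_Z$ of $G$ to each $G\in\Cl$, with a fixed vertex order, and each five-element
set $Z\subseteq V(G)$, such that the following holds. Every set of $g(N)$
vertices has a subset $Y$ of size $N$ whose vertices have pairwise distance
greater than $r$ in $G_Z$ for every five-element set $Z\subseteq Y$.
\end{enumerate}
\end{proposition}

Given a flip $H$, we always take as clusters the members of its covers for the
radii $1,\dots,r$. They satisfy Definition~\ref{def:dec}, and each cluster is
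contained in $N^H_{4r}(v)$ for each of its vertices $v$. With $\eps=1/h$, the
total size of the sets on one level of the recursion grows by a factor
$O(n^{1/h})$ per level. A recursion of constant depth $h$ thus has $O(n^2)$
nodes.

\begin{lemma}\label{lem:decstable}
Let $\Cl$ be hereditary and monadically stable. For every $r$ there are $K$ and
$h$ such that for $G\in\Cl$ one can compute in time $O(n^7)$ an
$(r,K)$-decomposition of depth at most $h$ and size $O(n^2)$.
\end{lemma}
\begin{proof}
We follow Flipper's strategy for radius $4r$, as in~\cite{DMS}. Suppose it wins
in $h$ rounds. A node with vertex set $X$ carries a play whose current graph
$G'$ contains $X$. If $|X|=1$, the node is a leaf. Otherwise we use $H=G'[X]$,
which is a $4^h$-flip of $G[X]$. Each cluster lies in a ball of radius $4r$ in
$H$, and therefore in such a ball in $G'$. For this cluster we let Localizer
choose that ball and let Flipper reply.
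\end{proof}

Here $h$ depends on $r$. To bring it down to the rank, we must do the work of
many flips with a single one. The next lemma is a version of the metric
conversion of Bonnet et al.~\cite[Lemma~8]{Sep}. We include a proof because we
need an algorithm.

\begin{lemma}\label{lem:convert}
Fix $p$. Given $G$ and a partition $\Pc$ of $V(G)$ with at most $p$ parts, one
can compute in time $O(n^3)$ a $p3^p$-flip $H$ of $G$ such that the ends of each
edge of $H$ have distance at most $7$ in every $\Pc$-flip of $G$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the subgraph inside one part, or the bipartite subgraph between
two parts $A$ and $B$. Let $\bar\Gamma$ be its complement or bipartite
complement, respectively. Every $\Pc$-flip contains $\Gamma$ or $\bar\Gamma$. It
therefore suffices to flip $\Gamma$, cutting each side into at most three
pieces, so that all remaining edges join vertices at distance at most $7$ in
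both $\Gamma$ and $\bar\Gamma$.

If one of the two graphs has diameter at most $7$, we take the other one. This
settles the case of one part, since a graph or its complement has diameter at
most $3$. So let $\Gamma$ be bipartite and let both diameters exceed $7$.

Suppose one of the graphs, say $\Gamma$, has two non-isolated vertices at
distance greater than $7$. Then it has edges $ab$ and $a'b'$ with $a,a'\in A$ at
distance greater than $5$ from each other. Hence $ab'$ and $a'b$ are edges of
$\bar\Gamma$, and every vertex is adjacent in $\bar\Gamma$ to one of their ends.
If $\bar\Gamma$ were connected, its diameter would be at most $3+1+3$. So it has
exactly two components, containing $ab'$ and $a'b$, respectively. The pairs
between these components form two complete bipartite subgraphs of $\Gamma$ that
partition $A\cup B$. One contains $ab$ and the other contains $a'b'$. Any
further edge of $\Gamma$ would bring these two edges within distance $5$. Thus
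$\Gamma$ is the disjoint union of the two subgraphs, and we flip it to the
edgeless graph.

Otherwise, the vertices that are isolated in neither graph have pairwise
distance at most $7$ in both. We keep only the edges of $\Gamma$ between such
vertices. Every other vertex is adjacent to none or all of the opposite side, so
three pieces per side suffice. All cases can be recognized by breadth-first
search.
\end{proof}

\begin{lemma}\label{lem:decrank}
Let $d\ge1$ and let $\Cl$ be a hereditary, monadically stable class that does
not encode $d+1$ levels. For every $r$ there is $K$ such that for $G\in\Cl$ one
can compute in time $O(n^7)$ an $(r,K)$-decomposition of depth at most $d$ and
size $O(n^2)$. In particular, this holds for every hereditary class of rank at
most $d$.
\end{lemma}
\begin{proof}
Let $\rho=28r$. Take $k$ and $g$ from Proposition~\ref{prop:stable} for radius
$2\rho+1$. By Lemma~\ref{lem:packenc} there is $N\ge2$ such that no graph in
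$\Cl$ is $(d+1)$-packed with parameters $(k,\rho,N)$. Put $t=g(N+5)$,
$p=k^{t^5}3^t$ and $K=\max(N,p3^p)$.

For $e=0,\dots,d$ we give a procedure that, on input $G\in\Cl$, either returns a
decomposition of depth at most $e$ or correctly reports that $G$ is
$(e+1)$-packed. For $e=d$ the second outcome is impossible. For $e=0$ we only
test whether $G$ has fewer than $N$ vertices.

For $e>0$ we make up to $t$ attempts. Each failed attempt yields a vertex. In
attempt $i$, with vertices $v_1,\dots,v_{i-1}$ at hand, let $\Pc_i$ be the
common refinement of
\begin{itemize}
\item the partitions of the flips $G_Z$ for all five-element sets
$Z\subseteq\{v_1,\dots,v_{i-1}\}$, and
\item for each $j<i$, the partition into $v_j$, its neighbors, and the rest.
\end{itemize}
It has at most $p$ parts. Let $H_i$ be the flip given by Lemma~\ref{lem:convert}
for $\Pc_i$. We run the procedure for $e-1$ on $G[X]$ for every cluster $X$ of
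$H_i$. If all these calls return decompositions, we are done. Otherwise some
cluster $X_i$ induces an $e$-packed graph, and we choose any $v_i\in X_i$.

Suppose all attempts fail. For $j<i$, the vertex $v_j$ is isolated in some
$\Pc_i$-flip and therefore in $H_i$. The vertex $v_i$ is not isolated in $H_i$,
because $X_i\subseteq N^{H_i}_{4r}(v_i)$ and $|X_i|\ge2$. So $v_1,\dots,v_t$ are
distinct. Take a subset $Y$ of size $N+5$ as in Proposition~\ref{prop:stable},
and let $Z$ consist of its five earliest elements. For each of the other $N$
vertices $v_i\in Y$, the graph $G_Z$ is a $\Pc_i$-flip. Hence
\[
X_i\subseteq N^{H_i}_{4r}(v_i)\subseteq N^{G_Z}_{28r}(v_i).
\]
These vertices have pairwise distance greater than $2\rho+1$ in the $k$-flip
$G_Z$. Thus $G$ is $(e+1)$-packed.

The repeated attempts multiply the number of calls by at most the constant
$t^d$. There are $O(n^2)$ calls, each taking time $O(n^5)$. The last statement
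of the lemma follows from Lemma~\ref{lem:half} and the remark after
Definition~\ref{def:enc}.
\end{proof}

\subsection{Sketches}\label{sec:sketch}

The \emph{atomic type} of a tuple in a colored graph records the colors of its
entries and the equalities and adjacencies between them.

\begin{definition}
A \emph{sketch} of height $q$ is a finite rooted tree with all leaves at depth
$q$. Each node carries an atomic type. Each node other than the root has a
positive \emph{weight}, and its type extends the type of its parent by one
entry. The \emph{full sketch} $U_q(G,\bu)$ has the atomic type of $\bu$ at the
root. If $q>0$, it has a child $U_{q-1}(G,\bu v)$ of weight one for every
$v\in V(G)$.
\end{definition}

Formulas of quantifier rank at most $q$ can be evaluated on a sketch of height
$q$. Atoms are read from the type at the current node, and $\exists y$ ranges
over its children. The term $\#\by\,\psi$ ranges over the downward paths of
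length $|\by|$ that end in a node satisfying $\psi$, and adds up the products of
the weights of the nodes they enter. On a full sketch this is the ordinary
semantics.

We identify a child with its subtree and write $w(Y)$ for the total weight of a
set $Y$ of children.

\begin{definition}\label{def:close}
Two sketches of equal height are \emph{$\lambda$-close}, written
$S\approx_\lambda S'$, if their roots have the same type and the following
holds. For every set $Y$ of children of either root there is a set $Y'$ of
children of the other root such that $w(Y)\le\lambda w(Y')$ and every member of
$Y'$ is $\lambda$-close to some member of $Y$. We call $Y'$ a \emph{reply} to
$Y$. We write $(G,\bu)\approx^q_\lambda(G',\bu')$ if the full sketches of height
$q$ are $\lambda$-close.
\end{definition}

The following rules hold by induction on the height.
\begin{itemize}
\item Closeness is reflexive and symmetric and persists if $\lambda$ is
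increased. If $S\approx_\lambda S'\approx_\mu S''$, then
$S\approx_{\lambda\mu}S''$: take a reply to the reply.
\item The relation $(G,\bu)\approx^q_\lambda(G',\bu')$ persists if we decrease
$q$, or permute or delete the same positions in both tuples.
\item If $(G_i,\bu_i)\approx^q_\lambda(G'_i,\bu'_i)$ for $i=1,2$, then the
disjoint unions satisfy
$(G_1+G_2,\bu_1\bu_2)\approx^q_\lambda(G'_1+G'_2,\bu'_1\bu'_2)$. Here one splits
$Y$ between the two summands and replies separately. The two replies are
disjoint.
\end{itemize}

Close sketches satisfy nearly the same formulas.

\begin{lemma}\label{lem:transfer}
Let $S\approx_\lambda S'$, let $\phi$ be an \FOP{} formula whose quantifier rank
is at most their height, and let $\mu\ge\lambda^{|\phi|}$. If $S\models\phi$,
then $S'\models\phi^\mu$. If $\lambda=1$, then $S$ and $S'$ also agree on all
\FOC{} formulas of this quantifier rank.
\end{lemma}
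\begin{proof}
We begin with sums. Let $f$ and $f'$ be nonnegative functions on the children of
two $\lambda$-close nodes, with $f(C)\le f'(C')$ whenever
$C\approx_\lambda C'$. For $z\ge0$, any reply to $\{f>z\}$ is contained in
$\{f'>z\}$. So $w(\{f>z\})\le\lambda w(\{f'>z\})$, and integrating over $z$
gives
\begin{equation}\label{eq:sum}
\sum_C w(C)f(C)\le\lambda\sum_{C'}w(C')f'(C').
\end{equation}

Keep $\lambda$ and $\mu$ fixed. We prove the claim by induction on the length,
for all coefficients and all close pairs, together with the inequality
\begin{equation}\label{eq:term}
t[S]\le\lambda^{\deg t}\,t^\mu[S']
\end{equation}
for the values of terms. For $t=\#\by\,\psi$, start with the indicator functions
of $\psi$ and $\psi^\mu$ and apply (\ref{eq:sum}) once per variable. Numbers,
sums and products are immediate, and so are atoms and disjunctions. For
$\exists$, note that a reply to a single child is nonempty.

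Let $S\models\neg\psi$. If $S'\models\psi^{1/\mu}$, then the induction
hypothesis with the roles of $S$ and $S'$ exchanged gives $S\models\psi$. Hence
$S'\models(\neg\psi)^\mu$. Finally, let $s[S]>\alpha t[S]$. Applying
(\ref{eq:term}) to $s$, and with exchanged roles to $t^{1/\mu}$, yields
\[
s^\mu[S']\ge\lambda^{-\deg s}s[S]>\alpha\lambda^{-\deg s}t[S]
\ge\alpha\lambda^{-\deg s-\deg t}\,t^{1/\mu}[S']\ge(\alpha/\mu)\,t^{1/\mu}[S'].
\]
For $\lambda=1$, the same induction, with (\ref{eq:sum}) used in both
directions, shows that all terms of \FOC{} have equal values and all its
formulas have equal truth values.
\end{proof}

Next we show that closeness inside a cluster implies closeness in the whole
graph, with no additional error. From now on we fix $Q\ge1$ and put
\[
R=2^{Q+1},\qquad r_Q=10R\cdot5^Q.
\]
For a colored graph $H$ and $X\subseteq V(H)$, the \emph{margin} of a vertex $v$
is $\delta_X(v)=\min(R,\dist_H(v,V(H)\setminus X))$. Let $H\langle X\rangle$ be
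$H[X]$ with the margin of each vertex added to its color.

\begin{lemma}\label{lem:local}
Let the entries of $\bu$ and $\bu'$ have margin $R$, and let the entries of
$\bw$ lie outside $X$. If
$(H\langle X\rangle,\bu)\approx^Q_\lambda(H\langle X\rangle,\bu')$, then
$(H,\bu\bw)\approx^Q_\lambda(H,\bu'\bw)$.
\end{lemma}
\begin{proof}
We prove the implication for every height $q\le Q$ under the following
assumption: for some $t\ge0$, the margins are at most $t$ on $\bw$ and at least
$t+2^{q+1}$ on $\bu$ and $\bu'$. The lemma is the case $q=Q$, $t=0$.

Margins of adjacent vertices differ by at most one. So no entry of $\bw$ is
equal or adjacent to an entry of $\bu$ or $\bu'$, and the atomic types agree.
For $q>0$, split a set $Y\subseteq V(H)$ into the part $Y_1$ with margin at
least $t+2^q$ and the remainder $Y_2$. Let $Y'_1$ be a reply to $Y_1$ in
$H\langle X\rangle$. Margins are part of the colors, so the vertices of $Y'_1$
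also have margin at least $t+2^q$. In particular $Y'_1$ is disjoint from $Y_2$,
and $|Y|\le\lambda|Y'_1\cup Y_2|$.

We check that $Y'_1\cup Y_2$ is a reply to $Y$. For $v'\in Y'_1$, take the
corresponding $v\in Y_1$ and apply the induction hypothesis to $\bu v$,
$\bu'v'$ and $\bw$, with the same $t$. For $v\in Y_2$, apply it to $\bu$, $\bu'$
and $\bw v$, with $t+2^q$ in place of $t$. The other direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $X$ and $X'$ be disjoint sets with no edges between them in $H$. Let
$\delta_X(v)=\delta_{X'}(v')=R$, and let the entries of $\bw$ lie outside
$X\cup X'$. If $(H\langle X\rangle,v)\approx^Q_\lambda(H\langle X'\rangle,v')$,
then $(H,\bw v)\approx^Q_\lambda(H,\bw v')$.
\end{lemma}
\begin{proof}
A path that leaves $X$ or $X'$ leaves $X\cup X'$ in the same step. Hence
$H\langle X\cup X'\rangle=H\langle X\rangle+H\langle X'\rangle$. Deleting the
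distinguished vertices shows that $H\langle X'\rangle$ and $H\langle X\rangle$
are close with empty tuples. The rule for disjoint unions now gives
$(H\langle X\cup X'\rangle,v)\approx^Q_\lambda(H\langle X\cup X'\rangle,v')$,
and Lemma~\ref{lem:local} applies.
\end{proof}

\subsection{Computing Small Sketches}\label{sec:compute}

We shrink the full sketch by merging close children and rounding the weights.
Fix a rational $\eta\ge1$. Let $W$ consist of the numbers $w_1=1$ and
$w_{i+1}=\lfloor\eta(w_i+1)\rfloor$, up to the first one that is at least $n$.
Rounding a number in $[n]$ up to the next element of $W$ changes it by a factor
of at most $\eta$. We write $M=|W|$. For $\eta>1$ we have $M\le2+\log_\eta n$,
because $w_{i+1}+1>\eta(w_i+1)$.

\begin{definition}
A \emph{$\kappa$-selector} for a tuple $\bu$ in a colored graph $G$ is a map
$\pi\colon V(G)\to V(G)$ with $(G,\bu v)\approx^Q_\kappa(G,\bu\pi(v))$ for all
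$v$. Its \emph{width} is the size of its image.
\end{definition}

\begin{lemma}\label{lem:sketch}
Suppose we can compute $\kappa$-selectors of width at most $B$ for all tuples of
length at most $Q$ in $G$. For $|\bu|\le1$, at most $(B+1)^Q$ such computations
yield a sketch that is $\kappa^Q\eta$-close to $U_Q(G,\bu)$, has weights in $W$,
and has at most $B$ children per node.
\end{lemma}
\begin{proof}
Define $S_q(\bu)$ recursively. Its root has the atomic type of $\bu$. If $q>0$,
take a selector $\pi$ for $\bu$. For each $s$ in its image, add the child
$S_{q-1}(\bu s)$ with weight $|\pi^{-1}(s)|$, rounded up to $W$.

We show that $S_q(\bu)$ is $\kappa^q\eta$-close to $U_q(G,\bu)$. By induction
and the choice of $\pi$, the children $U_{q-1}(G,\bu v)$ and
$S_{q-1}(\bu\pi(v))$ are $\kappa^q\eta$-close for every $v$. So we can reply to
a set of vertices with its image under $\pi$, and to a subset of the image with
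its preimage. This loses at most a factor $\eta$ in weight.
\end{proof}

The following lemma is the central step. The widths come from a recurrence that
loses one exponential per level. It is important that $B_1$ does not depend
on~$M$.

\begin{lemma}\label{lem:selector}
For all $Q,K,h\ge1$ there is $c$ with the following property. Let $G$ be colored
with $a\ge2$ colors, and define
\[
B_1=a^c,\qquad B_{i+1}=(aM)^{B_i^{\,c}}.
\]
Given an $(r_Q,K)$-decomposition of $G$ of depth at most $h$ and size $D$, and a
tuple $\bu$ of length at most $Q$, one can compute an $\eta^c$-selector for
$\bu$ of width at most $B_h$. The running time is $B_h^{\,c}(n+D)^{O(1)}$, with
an absolute constant in the exponent of $n+D$.
\end{lemma}
\begin{proof}
We recurse on the decomposition and use the same set $W$ throughout. At a leaf
we return the identity, which has error $\kappa_0=1$ and width at most $b_0=K$.

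Consider a node with graph $G$, flip $H$ and clusters $\Xc$. Suppose that on the
clusters we can compute $\kappa_i$-selectors of width at most $b_i$. Add the
parts of the flip to the colors. Then two tuples have the same atomic type in
$G$ if and only if they have the same atomic type in $H$. So closeness does not
depend on whether we use the edges of $G$ or those of $H$, and the same holds
between induced subgraphs with further colors. In particular, a recursive call
on $G[X]$ with the colors of $H\langle X\rangle$ gives a selector for
$H\langle X\rangle$, and it suffices to find a selector for $\bu$ in $H$. All
distances below refer to $H$.

\emph{Step 1: Local sketches.}
For every vertex $v$ choose a cluster $X_v$ with
$N_R(v)\subseteq X_v\subseteq N_{4R}(v)$. For every cluster $X$, compute a
selector $\pi_X$ for the empty tuple in $H\langle X\rangle$. For each $s$ in its
image, compute a sketch for $(H\langle X\rangle,s)$ by Lemma~\ref{lem:sketch}.
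Let $\tau(v)$ be the sketch computed for $X_v$ and $\pi_{X_v}(v)$. It is
$\kappa_i^{Q+1}\eta$-close to $U_Q(H\langle X_v\rangle,v)$. With
$\kappa_{i+1}=(\kappa_i^{Q+1}\eta)^2$ we obtain
\begin{equation}\label{eq:tau}
\tau(v)=\tau(v')\quad\Longrightarrow\quad
(H\langle X_v\rangle,v)\approx^Q_{\kappa_{i+1}}(H\langle X_{v'}\rangle,v').
\end{equation}
Let $T_i$ be a bound on the number of possible values of $\tau$.

\emph{Step 2: Remote vertices.}
For each value $\sigma$ that $\tau$ takes on the vertices at distance greater
than $4R$ from $\bu$, choose one such vertex $s_\sigma$. Let $Z$ consist of
these vertices and the entries of $\bu$, so $|Z|\le T_i+Q$. If $v$ has distance
greater than $9R$ from $Z$, then $s=s_{\tau(v)}$ exists, and we set $\pi(v)=s$.
The clusters $X_v$ and $X_s$ avoid $\bu$. They are disjoint and non-adjacent,
since $\dist(v,s)>8R+1$. By (\ref{eq:tau}) and Lemma~\ref{lem:swap},
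$(H,\bu v)\approx^Q_{\kappa_{i+1}}(H,\bu s)$.

\emph{Step 3: The other vertices.}
Assign each remaining vertex to some $z\in Z$ at distance at most $9R$. Fix $z$.
For $j=0,\dots,Q$ let $\rho_j=10R\cdot5^j$ and choose a cluster $X_j$ with
$N_{\rho_j}(z)\subseteq X_j\subseteq N_{4\rho_j}(z)$. A vertex of $X_j$ with
margin less than $R$ has its distance from $z$ in the interval
$(\rho_j-R,4\rho_j]$. These $Q+1$ intervals are disjoint. Therefore one of the
clusters, call it $X$, is such that each entry of $\bu$ has margin $R$ or lies
outside $X$.

Compute a selector $\pi'$ in $H\langle X\rangle$ for the entries of $\bu$ inside
$X$. Set $\pi(v)=\pi'(v)$ for all $v$ assigned to $z$. Such a vertex has margin
$R$ because $N_{10R}(z)\subseteq X$. Its image has the same color and hence also
margin $R$. Lemma~\ref{lem:local} gives
$(H,\bu v)\approx^Q_{\kappa_i}(H,\bu\pi(v))$.

\emph{Error and width.}
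We have constructed a $\kappa_{i+1}$-selector of width at most
\[
b_{i+1}=T_i+(T_i+Q)\,b_i.
\]
In the rest of the proof, constants depend on $Q$, $K$ and $h$. Clearly
$\kappa_h=\eta^{O(1)}$. Each graph in the recursion has at most $a(K(R+1))^h$
colors. So there are at most $A=a^{O(1)}$ atomic types of length at most $Q+1$.
A sketch in Step~1 has at most $(b_i+1)^Q$ nodes. It is determined by listing
the type, weight and number of children of each node in preorder. Thus we can
take
\[
T_i=\bigl(AM(b_i+1)\bigr)^{(b_i+1)^Q}.
\]
For $i=0$ the selectors on the clusters are identities. All weights then equal
one, and the factor $M$ can be dropped. Hence $b_1\le a^{O(1)}$ and
$b_{i+1}\le(aM)^{b_i^{O(1)}}$ for $i\ge1$, which gives $b_h\le B_h$ for large
enough $c$.

\emph{Running time.}
One call makes at most $1+b_i(b_i+1)^Q+T_i+Q$ calls to each cluster. The depth
is at most $h$, so each node of the decomposition receives $b_h^{O(1)}$ calls in
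total. The remaining work of a call consists of computing distances, searching
the clusters and comparing sketches of size $b_h^{O(1)}$.
\end{proof}

Solving the recurrence with (\ref{eq:tower}) gives two bounds that we will use:
\begin{align}
B_h&\le\exp^{(h-2)}\bigl(M^{O(1)}\bigr)&&\text{if $a$ is constant and $h\ge2$,}
\label{eq:boundM}\\
B_h&\le\exp^{(h-1)}\bigl(a^{O(1)}\bigr)&&\text{if $M$ is constant.}
\label{eq:bounda}
\end{align}
In the first case $B_1=O(1)$ and $B_2=M^{O(1)}$. In the second case
$B_1=a^{O(1)}$. Each further level adds one exponential.

\begin{restate}{\ref{thm:alg}}
Let $\Cl$ be hereditary and monadically stable. Given an \FOP{} sentence $\phi$,
a labeled graph from $\Cl$ and an integer $2\le m\le n$, one can
deterministically compute an $n^{1/m}$-approximate answer in time
$\exp^{(h-2)}(m^c)\cdot n^{O(1)}$. The numbers $h\ge2$ and $c$ depend only on
$\Cl$ and $|\phi|$, and the exponent of $n$ is an absolute constant. If $\Cl$
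has finite rank $d$, one can take $h=\max(d,2)$.
\end{restate}
\begin{proof}
Let $Q=|\phi|$. We ignore labels that do not occur in $\phi$, so there are at
most $2^Q$ colors. Compute an $(r_Q,K)$-decomposition of depth at most $h$, by
Lemma~\ref{lem:decrank} if the rank is finite and by Lemma~\ref{lem:decstable}
otherwise. Lemmas~\ref{lem:selector} and~\ref{lem:sketch} yield a sketch $S$
that is $\eta^{c_1}$-close to the full sketch of $G$, for a constant $c_1$
independent of $\eta$.

Put $c_2=2c_1Q$ and choose a rational $\eta$ with $O(\log n)$ bits between
$n^{1/(2c_2m)}$ and $n^{1/(c_2m)}$. Then $M=O(m)$, and $\mu=\eta^{c_1Q}$
satisfies $\mu^2\le n^{1/m}$. We evaluate $\phi^{1/\mu}$ and $\phi^\mu$ on $S$
and apply Lemma~\ref{lem:transfer}.
\begin{itemize}
\item If $S\models\phi^{1/\mu}$, then $G\models\phi$, and we answer true.
\item If $S\not\models\phi^\mu$, then $G\not\models\phi$, and we answer false.
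\item Otherwise $G\not\models\phi^{1/\mu^2}$ and $G\models\phi^{\mu^2}$. So
$\phi$ is not $n^{1/m}$-stable on $G$, and we answer $\bot$.
\end{itemize}
The running time follows from (\ref{eq:boundM}) and (\ref{eq:tower}).
\end{proof}

\section{Exact Counting and Sampling}\label{sec:ends}

We now treat the two ends of the scale. At rank one the sketches are small
without any rounding. By Lemma~\ref{lem:decrank}, these classes consist of
bounded flips of graphs of bounded degree. The next lemma is therefore close to
known results~\cite{KS,GHOLR}, and we record it for completeness.

\begin{lemma}\label{lem:exact}
On labeled graphs from a hereditary class of rank at most one, model-checking is
fpt for \FOP, and for \FOC{} with polynomial-time predicates.
\end{lemma}
\begin{proof}
Use a decomposition of depth at most one and $\eta=1$. Since $B_1$ is constant,
Lemmas~\ref{lem:selector} and~\ref{lem:sketch} give a sketch with a bounded
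number of nodes that is $1$-close to the full sketch. By
Lemma~\ref{lem:transfer} we may evaluate the sentence on it.
\end{proof}

At the other end, the ratio $n^\eps$ needs no structure theory. We estimate the
size of a set by intersecting it with random samples, in the spirit of
Stockmeyer~\cite{Sto}. At this accuracy a \emph{constant} number of hits is
reliable for all $n^{O(1)}$ definable sets at once, and first-order logic can
count up to a constant.

\begin{lemma}\label{lem:sample}
If first-order model-checking is fpt on labeled graphs from $\Cl$, then \FOP{}
has a randomized fpt $n^\eps$-approximation on them for every $\eps>0$.
\end{lemma}
\begin{proof}
Let $k=|\phi|$, $m=\lceil4k/\eps\rceil$ and $b=2m(k+1)$. Small graphs are
handled by brute force, so let $n$ be large in terms of $k$ and $m$. The number
$\gamma=2^{\lfloor(\log n)/m\rfloor}$ lies between $n^{1/(2m)}$ and $n^{1/m}$.

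\emph{One count.}
Let $\psi(\bx,y)$ be first-order with $|\bx|\le k$. Add new labels
$P_1,\dots,P_{2m}$, where each vertex joins $P_i$ independently with probability
$\gamma^{-i}$. Consider a set $A=\{v\mid G\models\psi(\bu,v)\}$. If
$|A|\le\gamma^{i-1}$, then
\[
\Pr\bigl[|A\cap P_i|\ge b\bigr]\le(|A|\gamma^{-i})^b\le\gamma^{-b}\le n^{-k-1}.
\]
If $|A|\ge\gamma^{i+1}$, the expected size of $A\cap P_i$ is at least
$\gamma\ge2b$. The Chernoff bound gives
$\Pr[|A\cap P_i|<b]\le e^{-\gamma/8}\le n^{-k-1}$. With probability $1-O(1/n)$,
none of these events occurs for any $\bu$ and $i$.

Estimate $|A|$ by $0$ if $A$ is empty. Otherwise estimate it by $\gamma^i$,
where $i$ is largest with $|A\cap P_i|\ge b$, or $i=0$ if there is no such
index. Then $\gamma^{i-1}<|A|<\gamma^{i+2}$. So the estimate is correct up to a
factor $\gamma^2$, and each of its values is taken on a first-order definable
set of tuples $\bu$.

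\emph{All terms.}
Call a nonnegative function of $\bx$ a \emph{step function} if it takes
boundedly many values, each on a set defined by a first-order formula of bounded
length. Here the bounds depend only on $k$ and $m$. Sums and products of step
functions are step functions, and a comparison of two step functions is
first-order. If $f(\bx,y)$ is a step function, then
\[
\sum_y f(\bx,y)=\sum_{\text{values }z}z\cdot\#y\,\bigl(f(\bx,y)=z\bigr).
\]
Estimating each count with fresh labels gives a step function within a factor
$\gamma^2$ of this sum.

Working from the inside out, we replace every term $t$ by a step function
$\hat t$ and every formula $\psi$ by a first-order formula $\hat\psi$. This
takes boundedly many estimates, so all of them succeed with probability
$1-O(1/n)$. Let $\mu=\gamma^{2k}$. By induction, the labeled graph then
satisfies
\[
\gamma^{-2\deg t}\,t^{1/\mu}\le\hat t\le\gamma^{2\deg t}\,t^\mu
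\qquad\text{and}\qquad
\psi^{1/\mu}\Rightarrow\hat\psi\Rightarrow\psi^\mu .
\]
The only case that is not immediate is a comparison $s>\alpha\cdot t$. There,
both implications follow from the bounds on $\hat s$ and $\hat t$ and from
$\gamma^{2\deg s+2\deg t}\le\mu$.

Translating $\phi^{1/\mu}$ and $\phi^\mu$ yields first-order sentences $\phi_-$
and $\phi_+$ with
\[
\phi^{1/\mu^2}\Rightarrow\phi_-\Rightarrow\phi\Rightarrow\phi_+
\Rightarrow\phi^{\mu^2}.
\]
We answer true if $\phi_-$ holds, false if $\phi_+$ fails, and $\bot$ otherwise.
This is correct because $\mu^2\le n^\eps$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We first show that large rank always has witnesses that a reduction can
construct. We then reduce from first-order model-checking on all graphs.

\subsection{From Rank to Encodings}

\begin{lemma}\label{lem:converse}
Let $d\ge1$. Suppose that for every $r$ there is $K$ such that all graphs in
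$\Cl$ have $(r,K)$-decompositions of depth at most $d$. Then $\Cl$ has rank at
most $d$.
\end{lemma}
\begin{proof}
Suppose a formula $\theta$ defines all forests with $d+1$ levels. Let $a\ge2$.
The \emph{objects} of order $0$ are the colors $1,\dots,a$. The objects of order
$j+1$ are the nonempty sets of objects of order $j$. By induction, there are
more than $\exp^{(j)}(a-1)$ objects of order $j$.

Objects of order $d$ are trees with $d+1$ levels and colored leaves. Let $G$ be
a labeled graph from $\Cl$ in which $\theta$ defines the disjoint union of all
these trees. Record the levels and leaf colors in $G$, which then has $O(a)$
colors. Any two roots are distinguished by a first-order formula whose
quantifier rank is at most some $Q$ depending only on $d$ and $\theta$.

Apply Lemma~\ref{lem:selector} to the empty tuple with $\eta=n$, so that
$M\le3$. By (\ref{eq:bounda}) we get a selector of width at most
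$\exp^{(d-1)}(a^{O(1)})$, with a constant independent of $a$ and $n$. For large
$a$, it maps two roots to the same vertex. By Lemma~\ref{lem:transfer} these
roots satisfy the same first-order formulas of quantifier rank $Q$, a
contradiction.
\end{proof}

By Lemmas~\ref{lem:decrank} and~\ref{lem:converse}, for $d\ge1$ a hereditary
class has rank at most $d$ exactly if it has decompositions of depth at most $d$
for all radii. This verifies the examples in the introduction. In a disjoint
union of cliques, a ball is a clique, and one flip isolates all its vertices. In
a forest with $d$ levels, a ball is a tree, and isolating its root leaves $d-1$
levels.

\begin{lemma}\label{lem:rankenc}
A hereditary, monadically dependent class of rank at least $d\ge2$ encodes $d$
levels.
\end{lemma}
\begin{proof}
If the class is not monadically stable, use Lemma~\ref{lem:half}. If it is
monadically stable and does not encode $d$ levels, then
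Lemmas~\ref{lem:decrank} and~\ref{lem:converse} bound its rank by $d-1$.
\end{proof}

\subsection{Hardness of Approximation}

\begin{restate}{\ref{thm:hard}}
Let $\Cl$ be a hereditary class of rank at least $d\ge2$, let $\delta>0$ and
$m=(\log^{(d-2)}n)^\delta$. Unless $\AW\subseteq\mathrm{FPT}$, there is no fpt
$n^{1/m}$-approximation for \FOP{} on labeled graphs from $\Cl$. This holds even
if all comparisons have the form $\#z\,\psi_1>\#z\,\psi_2$.
\end{restate}
\begin{proof}
First-order sentences are stable for every ratio. So if $\Cl$ is not monadically
dependent, Proposition~\ref{prop:dep} applies. Otherwise $\Cl$ encodes $d$
levels by Lemma~\ref{lem:rankenc}.

Let $F$ be a graph with vertex set $[N]$, where $N$ is large, and let $\chi$ be
a first-order sentence. We construct in polynomial time a labeled graph $G$ from
$\Cl$, and a sentence $\phi$ that depends only on $\chi$. The sentence will be
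$n^{1/m}$-stable on $G$ and true in $G$ if and only if $F\models\chi$. An
approximation must therefore decide whether $F\models\chi$.

\emph{Parameters.}
Let $e=d-2$, $N_e=N$ and $N_{j-1}=\lceil\log(N_j+1)\rceil$. Then
$N_0=O(\log^{(e)}N)$. Let $t=\lceil2/\delta\rceil$ and
$p=\lceil N_0^{1/t}\rceil$, so that
\begin{equation}\label{eq:p}
p\le N\qquad\text{and}\qquad p=o\bigl((\log^{(e)}N)^\delta\bigr).
\end{equation}
Put $\Lambda=N^{1/p}$, $z_0=1$ and $z_{i+1}=\lceil\Lambda z_i\rceil$. Induction
gives $z_i\le(i+1)\Lambda^i$, and hence $z_{2p+1}\le4N^4$. These numbers can be
computed in polynomial time.

\emph{Blocks.}
A \emph{$j$-block} is a set of labeled elements that codes a number in $[N_j]$.
To code a number in $[N_0]$, write it as a tuple $(i_1,\dots,i_t)\in[p]^t$. Its
$0$-block contains, for each $s\in[t]$, exactly $z_{2i_s}$ elements with label
$P_s$ and $z_{2i_s+1}$ elements with label $P'_s$. For $1\le j\le e$, the
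$j$-block for $i\in[N_j]$ is a disjoint union of $(j-1)$-blocks. There is one
for each position in $[N_{j-1}]$ at which the binary expansion of $i$ has a one,
and it codes this position.

For every pair $(u,v)$ with $u=v$ or $uv\in E(F)$, form a \emph{record}. It
consists of an $e$-block for $u$, whose elements are labeled \emph{left}, and an
$e$-block for $v$, whose elements are labeled \emph{right}. Give each element a
distinct address in $\N^d$. The first coordinate names its record, the next $e$
coordinates name its $(e-1)$-block down to its $0$-block, and the last one names
the element. Let $G$ be the graph that Definition~\ref{def:enc} provides for
this set of addresses. We mark the elements by a label and copy their other
labels to $G$. All quantifiers below range over elements.

Two elements lie in the same record if and only if they satisfy $\theta_1$. They
lie in the same $j$-block if and only if they satisfy $\theta_{d-1-j}$ and are
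on the same side. We write $x\sim_jy$ for this first-order condition.

\emph{The sentence.}
For $s\in[t]$ consider the comparison
\begin{equation}\label{eq:cmp}
\#z\,\bigl(z\sim_0y\land P'_s(z)\bigr)>\#z\,\bigl(z\sim_0x\land P_s(z)\bigr).
\end{equation}
If the $s$th digit of the $0$-block of $x$ is at most that of $y$, the left side
is at least $\Lambda$ times the right side. Otherwise the right side is at least
$\Lambda$ times the left side. So (\ref{eq:cmp}) compares the two digits, and it
still does so with any coefficient strictly between $1/\Lambda$ and $\Lambda$.

Let $\mathrm{eq}_0(x,y)$ be the conjunction of (\ref{eq:cmp}) over all $s$ and
both orders of $x$ and $y$. Let $\mathrm{eq}_j(x,y)$ be
\[
\forall x'{\sim_j}x\;\exists y'{\sim_j}y\;\mathrm{eq}_{j-1}(x',y')\;\land\;
\forall y'{\sim_j}y\;\exists x'{\sim_j}x\;\mathrm{eq}_{j-1}(x',y').
\]
It says that the $j$-blocks of $x$ and $y$ code the same number. An element
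represents the vertex of $F$ coded by its $e$-block, and every vertex is
represented. We obtain $\phi$ from $\chi$ by replacing $x=y$ with
$\mathrm{eq}_e(x,y)$ and $E(x,y)$ with
\[
\neg\mathrm{eq}_e(x,y)\land\exists x'\exists y'\,
\bigl(\theta_1(x',y')\land\mathrm{eq}_e(x,x')\land\mathrm{eq}_e(y,y')\bigr).
\]
Then $G\models\phi$ if and only if $F\models\chi$. All comparisons in $\phi$ are
copies of (\ref{eq:cmp}), so $\phi$ is $\lambda$-stable on $G$ for every
$\lambda<\Lambda$.

There are at most $N^2$ records, each with at most $4tN^ez_{2p+1}$ elements.
Hence $N\le n\le N^c$ for a constant $c$. By (\ref{eq:p}), for large $N$,
\[
n^{1/m}\le N^{c/(\log^{(e)}N)^\delta}<N^{1/p}=\Lambda.\qedhere
\]
\end{proof}

\subsection{Hardness of Exact Model-Checking}

For exact answers, comparisons with constants already suffice. We use the
complementary counts from the hardness proof for \FOX{} in~\cite{DR}.

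\begin{lemma}\label{lem:exacthard}
Model-checking for \FOX{} is \AW-hard on labeled graphs from every hereditary
class of rank at least two.
\end{lemma}
\begin{proof}
Follow the previous proof with $d=2$, but let the $0$-block for $u\in[N]$
consist of $u$ elements labeled $P$ and $N-u$ elements labeled $P'$. The blocks
of $x$ and $y$ code the same number if and only if
\[
\#z\,\bigl((z\sim_0x\land P(z))\lor(z\sim_0y\land P'(z))\bigr)
\]
is greater than $N-1$ and not greater than $N$. Use this as $\mathrm{eq}_0$. The
length of the resulting sentence still depends only on $\chi$.
\end{proof}

It remains to assemble the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 consists of Lemmas~\ref{lem:exact} and~\ref{lem:exacthard}.

For part~2, let the rank be at most two and put
$m=\max(2,\lceil\log n/\log(1+\eps)\rceil)$. If $m>n$, then $n$ is bounded in
terms of $\eps$ and we use brute force. Otherwise Theorem~\ref{thm:alg} takes
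time $m^cn^{O(1)}$, and $m^c\le f(|\phi|,\eps)\,n$ for a suitable $f$. If the
rank is at least three, Theorem~\ref{thm:hard} with $d=3$ and $\delta=1$
excludes the ratio $n^{1/\log n}=2$.

For part~3, the lower bound is Theorem~\ref{thm:hard} with $d=j+2$ and
$\delta=1$. The upper bound for $j=0$ is Lemma~\ref{lem:exact}. For $j\ge1$ use
Theorem~\ref{thm:alg} with $h\le j+1$ and $m=\max(2,\lceil\log^{(j)}n\rceil)$.
For fixed $c$ and large $n$ we have $m^c\le\log^{(j-1)}n$, and therefore
$\exp^{(j-1)}(m^c)\le n$.

Part~4 follows from Proposition~\ref{prop:dep} and Lemma~\ref{lem:sample},
because an approximation must decide every first-order sentence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Apply Theorem~\ref{thm:alg} to the hereditary closure of the class with
$m=\max(2,\log^*n)$. For fixed $h$ and $c$ we have $\exp^{(h-2)}(m^c)\le n$ for
large $n$. Forests have infinite rank, so Theorem~\ref{thm:hard} applies to them
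for every $d$.
\end{proof}

\section{Open Questions}

On monadically dependent classes that are not monadically stable, our algorithm
is randomized and gives the ratio $n^\eps$. Is there a deterministic
$n^{1/\log^*n}$-approximation? Such classes have no flip decompositions of
bounded depth, so one would have to compute sketches along the decompositions
used in~\cite{DMT26}. The difficulty is that rounding errors accumulate over an
unbounded number of steps.

Our lower bounds use labels to undo flips and to store several digits in one
block. What are the exact thresholds on unlabeled graphs? One can also ask for
the classification on hereditary classes of relational structures of higher
arity.

We have not tried to reduce the polynomial in the running time. Can the optimal
ratios be achieved in linear time on classes with bounded expansion, and in
almost linear time on nowhere dense classes?

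\begin{thebibliography}{99}
\small

\bibitem{AA} H.~Adler and I.~Adler.
Interpreting nowhere dense graph classes as a classical notion of model theory.
\emph{European J. Combin.} 36, 2014.

\bibitem{BLS} S.~van Bergerem, J.~F.~Lange, and N.~Schweikardt.
Complexity of clique-guarded first-order logic with counting.
arXiv:2606.24848, 2026.

\bibitem{BS} S.~van Bergerem and N.~Schweikardt.
Counting on nowhere dense classes. arXiv:2609.18875, 2026.

\bibitem{Sep} \'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet,
N.~M\"ahlmann, Mi.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk.
Separability properties of monadically dependent graph classes.
In \emph{ICALP}, 2025. arXiv:2505.11144.

\bibitem{Twin} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: Tractable FO model checking. \emph{J. ACM} 69, 2022.

\bibitem{Stable} J.~Dreier, I.~Eleftheriadis, N.~M\"ahlmann, R.~McCarty,
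Mi.~Pilipczuk, and S.~Toru\'nczyk.
First-order model checking on monadically stable graph classes.
In \emph{FOCS}, 2024. arXiv:2311.18740.

\bibitem{DMS} J.~Dreier, N.~M\"ahlmann, and S.~Siebertz.
First-order model checking on structurally sparse graph classes.
In \emph{STOC}, 2023. arXiv:2302.03527.

\bibitem{DMT24} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
Flip-breakability: A combinatorial dichotomy for monadically dependent graph
classes. In \emph{STOC}, 2024. arXiv:2403.15201.

\bibitem{DMT26} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem{DMR} J.~Dreier, D.~Mock, and P.~Rossmanith.
Evaluating restricted first-order counting properties on nowhere dense classes
and beyond. In \emph{ESA}, 2023. arXiv:2307.01832.

\bibitem{DR} J.~Dreier and P.~Rossmanith.
Approximate evaluation of first-order counting queries.
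In \emph{SODA}, 2021. arXiv:2010.14814.

\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas.
Testing first-order properties for subclasses of sparse graphs.
\emph{J. ACM} 60, 2013.

\bibitem{FG} M.~Frick and M.~Grohe.
The complexity of first-order and monadic second-order logic revisited.
\emph{Ann. Pure Appl. Logic} 130, 2004.

\bibitem{GHOLR} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek,
D.~Lokshtanov, and M.~S.~Ramanujan.
A new perspective on FO model checking of dense graph classes.
\emph{ACM Trans. Comput. Log.} 21, 2020.

\bibitem{Flipper} J.~Gajarsk\'y, N.~M\"ahlmann, R.~McCarty, P.~Ohlmann,
Mi.~Pilipczuk, W.~Przybyszewski, S.~Siebertz, M.~Soko\l owski, and
S.~Toru\'nczyk.
Flipper games for monadically stable graph classes.
In \emph{ICALP}, 2023. Numbering as in the 2023 version of arXiv:2301.13735.

\bibitem{Rank} J.~Gajarsk\'y, Mi.~Pilipczuk, M.~Soko\l owski, G.~Stamoulis, and
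S.~Toru\'nczyk.
Elementary first-order model checking for sparse graphs.
In \emph{LICS}, 2024. arXiv:2401.16230.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild, and J.~H.~Spencer.
\emph{Ramsey Theory}. Second edition, Wiley, 1990.

\bibitem{GKS} M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64, 2017.

\bibitem{GS} M.~Grohe and N.~Schweikardt.
First-order query evaluation with cardinality conditions. In \emph{PODS}, 2018.

\bibitem{IL} N.~Immerman and E.~Lander.
Describing graphs: A first-order approach to graph canonization.
In \emph{Complexity Theory Retrospective}, Springer, 1990.

\bibitem{KS} D.~Kuske and N.~Schweikardt.
First-order logic with counting. In \emph{LICS}, 2017.

\bibitem{NOPRS} J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, Mi.~Pilipczuk,
R.~Rabinovich, and S.~Siebertz.
Rankwidth meets stability. In \emph{SODA}, 2021.

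\bibitem{Seese} D.~Seese.
Linear time computable problems and first-order descriptions.
\emph{Math. Structures Comput. Sci.} 6, 1996.

\bibitem{Sto} L.~Stockmeyer.
The complexity of approximate counting. In \emph{STOC}, 1983.

\bibitem{Tor} S.~Toru\'nczyk.
Aggregate queries on sparse databases. In \emph{PODS}, 2020.

\end{thebibliography}

\end{document}
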